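\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fbar}{\overline{\F}_q}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Nef Bertini theorems over finite fields}
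\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erman and Wood expressed the limiting probability that a divisor in $|nA+dE|$ over a finite field is smooth as a product of local probabilities, assuming that $A$ is very ample, $E$ is globally generated, and $n$ exceeds a bound depending on the dimension and the characteristic. We prove their formula with an arbitrary divisor in place of $nA$, and show that the limit vanishes only when there are eventually no smooth members at all. We then prove a product formula for every nef $E$, with $A$ sufficiently ample independently of $E$. If $E$ is not nef, there are no smooth members for large $d$. Both theorems come from a sieve that is uniform on a translate of the nef cone. In particular, Poonen's formula holds as a line bundle moves away from the boundary of the ample cone in any manner.
\end{abstract}
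\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $m$ over a finite field $\F_q$ of characteristic $p$. How likely is a member of a large linear system on $X$ to be smooth? For the systems $|dE|$ with $E$ very ample, Poonen \cite[Theorem~1.1]{Poo04} proved that the closed points of $X$ impose asymptotically independent conditions, so that the probability tends to
\begin{equation}\label{E:zeta}
\prod_{Q\in X}\bigl(1-q^{-(m+1)\deg Q}\bigr)=\zeta_X(m+1)^{-1}.
\end{equation}
Erman and Wood \cite[Theorem~1.1]{EW15} considered $|nA+dE|$ as $d\to\infty$, with $A$ very ample and $E$ globally generated. Points in one fiber of the morphism $\pi$ defined by $E$ need no longer be independent. They proved that the probability is a product over the fibers, provided that
\begin{equation}\label{E:EW}
n\geq \max\bigl(b(m+1)-1,\ bp+1\bigr),\qquad b=\dim\pi(X).
\end{equation}

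Some natural systems fall outside these theorems. For hypersurfaces of bidegree $(n,d)$ in $\P^2\times\P^2$, the bound \eqref{E:EW} reads $n\geq\max(9,2p+1)$. It excludes families of lines and of conics, and in large characteristic it excludes families of plane curves of any given degree.

Suppose next that $n$ and $d$ both grow, but at very different rates, say $n\approx\log\log d$. One expects the limit \eqref{E:zeta}. However, Poonen's treatment of points of high degree weighs a B\'ezout number, here polynomial in $d$, against a saving that is only exponential in $n$.

Finally, $E$ may be nef without being semiample, which does happen over finite fields \cite{Tot09}. Then there is no morphism $\pi$, and there are no fibers over which to take a product.

We treat all three situations. Fix a very ample divisor $H$ on a projective variety $B$, and write $N\leq N'$ when $N'-N$ is nef. A statement holds for \emph{sufficiently positive} $N\in\Pic B$ if, for some $n$, it holds for all $N\geq nH$. Limits as $N\to\infty$ are taken in the same sense. Neither notion depends on $H$. A \emph{random} $D\in|L|$ is the zero scheme of a uniformly chosen element of $H^0(X,L)$. Points off $D$ count as smooth points, and the zero section counts as singular everywhere.

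\begin{theorem}[Semiample Bertini for arbitrary $A$]\label{T:semiample}
Let $X$ be a smooth projective variety over $\F_q$, let $\pi\colon X\to B$ be a morphism to a projective variety, and let $A$ be any divisor on $X$. For a random $D\in|A+\pi^*N|$, all the limits below exist, and
\[
\lim_{N\to\infty}\Prob(D\text{ is smooth})=\prod_{P\in B}\ \lim_{N\to\infty}\Prob\bigl(D\text{ is smooth along }\pi^{-1}(P)\bigr).
\]
If the product is zero, then $|A+\pi^*N|$ has no smooth member for any sufficiently positive $N$. If $A$ is very ample, the product vanishes only when one of its factors does.
\end{theorem}

For a nef divisor $E$, call two closed points of $X$ \emph{$E$-equivalent} if they lie on a connected closed subset on which $E$ is numerically trivial. The equivalence classes replace the fibers.

\begin{theorem}[Nef Bertini]\label{T:nef}
Let $X$ be a smooth projective variety over $\F_q$ with a very ample divisor $H$. There is an $n_0$ such that the following holds for all divisors $A\geq n_0H$ and all divisors $E$.
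\begin{enumerate}
\item Suppose that $E$ is nef, and let $d\to\infty$ through a sequence that is eventually constant modulo every positive integer. For a random $D\in|A+dE|$, all the limits below exist, and
\[
\lim_{d}\Prob(D\text{ is smooth})=\prod_{\xi}\ \lim_{d}\Prob(D\text{ is smooth along }\xi)>0,
\]
where $\xi$ runs over the $E$-equivalence classes.
\item If $E$ is not nef, then $|A+dE|$ has no smooth member for $d\gg0$.
\end{enumerate}
\end{theorem}

\paragraph{{\bf 1.}} Apply Theorem~\ref{T:semiample} to $nA$, with $B=\P^M$ and $N=\cO(d)$. It shows that the formula of Erman and Wood holds for every $n\in\Z$, and that their convergence statement holds for every $n\geq1$. They had reached $n=1$ for Hirzebruch surfaces and for maps that are isomorphisms away from finitely many fibers \cite[\S8]{EW15}. Convergence can fail for $n=0$ (Example~\ref{X:zero}), and factors can vanish for very ample $A$ \cite[\S9.2]{EW15}. If only a multiple $jE$ is globally generated, the theorem applies to each residue class of $d$ modulo $j$.

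\smallskip
\paragraph{{\bf 2.}} With $\pi=\mathrm{id}$ and $A=0$, Theorem~\ref{T:semiample} says that the probability of smoothness in $|L|$ tends to \eqref{E:zeta} as $L\to\infty$, with no restriction on the direction of growth. So there is an $n$ such that $|L|$ has a smooth member over $\F_q$ whenever $L-nH$ is nef. Conversely, for large $n$ it has none unless $L+nH$ is nef (Proposition~\ref{P:necessary}).

\smallskip
\paragraph{{\bf 3.}} The congruence condition in Theorem~\ref{T:nef} appears because $E$ is torsion, but perhaps not trivial, on the subschemes where it is numerically trivial. It can be dropped if $E$ is globally generated. It can also be dropped if $E\cdot C>0$ for every curve $C$, and then the limit is \eqref{E:zeta}.

\smallskip
\paragraph{{\bf 4.}} The divisors need not lie on a ray. Every sequence $L_i\geq n_0H$ has a subsequence along which a product formula holds (Theorem~\ref{T:sequence}). If $L_i\cdot C\to\infty$ for each curve $C$, then the probability of smoothness tends to \eqref{E:zeta}, even when the $L_i$ stay close to the boundary of the nef cone (Example~\ref{X:abelian}).

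\smallskip
\paragraph{{\bf 5.}} Underlying Theorem~\ref{T:nef} is an estimate that involves no limit. For all $L\geq n_0H$, the singular locus of a random $D\in|L|$ has $L$-degree greater than $r$ with probability $O(r^{-1/(m+1)})$, where the constant does not depend on $L$ (Corollary~\ref{C:tight}).

\smallskip
\paragraph{{\bf 6.}} One case remains open. We do not know whether the formula holds when $E$ is nef but not semiample and $A$ is not sufficiently ample. For general sequences, the hypothesis $L_i\geq n_0H$ cannot be weakened to very ampleness (\S\ref{S:anti}). If the nef cone is generated by finitely many semiample divisors, then Theorem~\ref{T:semiample} accounts for every sequence of linear systems (\S\ref{S:polyhedral}).

\medskip

Like the proofs in \cite{Poo04} and \cite{EW15}, ours is a closed point sieve, but it differs from them in three ways. The first concerns Poonen's use of $p$-th powers to decouple a function from its derivatives \cite[Lemma~2.6]{Poo04} (see also \cite{Poo03}). Erman and Wood apply this device on $X$, which requires dividing $nA$ by $p$. We apply it on $B$, to the sheaf $\pi_*A$. Being singular somewhere on a fiber then becomes an algebraic condition on the values of finitely many random sections on $B$. This is the setting of Ekedahl's geometric sieve \cite{Eke91}, and no positivity of $A$ is needed.

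The second difference is the source of the uniformity. We sort the points $P$ by the number $h_N(P)$ of conditions that they impose on sections of $N$, instead of by their degree. The points with $h_N(P)\leq k$ lie on a closed set of $N$-degree $O(q^{(b+1)k})$, where $b=\dim B$, however large $N$ is (Lemma~\ref{L:cover}). We apply B\'ezout's theorem on this set only. The linear Kneser theorem of Hou, Leung and Xiang \cite{HLX02} provides a saving that outweighs its degree.

Third, without a morphism even the independence of finitely many points needs proof. We obtain it from a Koszul complex, which shows that the obstructions to prescribing finitely many Taylor coefficients come from subschemes of bounded degree (Lemma~\ref{L:extend}).

Poonen's sieve has been adapted to complete intersections \cite{BK12}, to simplicial toric varieties \cite{Lin14}, and to other linear conditions on first derivatives \cite{Ber24}. Ajit and Bertucci \cite{AB26} extend the theorem of Erman and Wood to stratified singular schemes, again with $A$ very ample and $E$ globally generated. Bilu and Howe \cite{BH21} prove analogues in the Grothendieck ring of varieties for constructible Taylor conditions, including a semiample theorem. Their admissibility hypothesis corresponds to the dimension condition in Proposition~\ref{P:converge}, but their results do not give point counts. When the base is a curve, geometric sieves for sections of line bundles appear in \cite{Poo03} and \cite[\S5]{HLN14}. We know of no earlier version that is uniform in the line bundle on a base of higher dimension.

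\subsection{Outline of paper}
We fix conventions in \S\ref{S:notation}. In \S\ref{S:main} we state more flexible forms of the two theorems and reduce them to three lemmas, a uniform sieve, and the results of \S\ref{S:convergence}. Examples follow in \S\ref{S:applications}. The tools are developed in \S\ref{S:lemmas}, and the sieve is carried out in \S\ref{S:lmh}. In \S\ref{S:convergence} we decide when the product converges, and \S\ref{S:further} examines the role of the hypotheses.

\section{Notation}\label{S:notation}

Varieties and curves are integral over $\F_q$, though perhaps not geometrically integral. We identify Cartier divisor classes with line bundles and write them additively. Points are closed unless we call them geometric. A point $P$ has residue field $\F_P$ and first-order neighborhood $P^{(2)}$.

Throughout, $B\subseteq\P^M$ is a projective variety of dimension $b$ with hyperplane class $H$, and $\pi\colon X\to B$ is a morphism from a projective variety of dimension $m$. We assume $b,m\geq1$, the other cases being trivial. We fix a line bundle $A$ on $X$ and put $\cF=\pi_*A$. In statements that do not mention $\pi$, we take $B=X$.

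For a section $f$ of a line bundle $L$ on $X$, let $\Sing f$ be the set of smooth points $Q$ of $X$ with $f|_{Q^{(2)}}=0$. Sampling divisors instead of sections changes a probability by at most $q^{-h^0(L)}$, so it makes no difference when $h^0(L)\to\infty$. Constants implied by $O(\cdot)$ depend only on fixed data such as $X,B,H,A$ and the cone $\Sigma$ below. They never depend on the varying line bundle.

For a closed subset $Y\subseteq B$ and an ample $N$, let $\deg_NY$ be the sum of $N^{\dim Y'}\cdot Y'$ over all irreducible components $Y'$ of $Y$. Degrees in affine space are also summed over all components. If $N,N'$ are ample and $N\leq cN'$ on $Y$, with $c\geq1$, then $\deg_NY\leq c^b\deg_{N'}Y$. For an integral closed subscheme $Y$, put
\[
h_N(Y)=\operatorname{rank}_{\F_q}\bigl(H^0(B,N)\to H^0(Y,N)\bigr).
\]
If $N-N'$ is globally generated, multiplication by a section that is nonzero on $Y$ shows that $h_{N'}(Y)\leq h_N(Y)$.

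We use the following standard facts.

\smallskip\noindent\emph{Fujita vanishing} (\cite{Fuj83}; see also \cite{Kee03}). For a coherent sheaf $\mathcal G$ on $B$, we have $H^i(B,\mathcal G\otimes N)=0$ for all $i>0$ and all sufficiently positive $N$. We may therefore fix $\nu\geq1$ such that every $N\geq\nu H$ has no higher cohomology, is $0$-regular in the sense of Castelnuovo and Mumford, and has $N-H$ globally generated. Such an $N$ is very ample.

\smallskip\noindent\emph{Finiteness} \cite{Kle71}. On a projective scheme $Y$ over $\F_q$, the group $N^1(Y)$ of line bundles modulo numerical equivalence is finitely generated. The numerically trivial line bundles form a finite group, since $\Pic^\tau_Y$ is of finite type.

\smallskip\noindent\emph{B\'ezout's inequality} (see \cite[\S12.3]{Ful98}). Let $W$ be a closed set of dimension at most $w$ in affine or projective space. If $W'$ is cut out in $W$ by polynomials of degree at most $c$, with $c\geq1$, then $\deg W'\leq c^w\deg W$. Also, a closed subset of $\P^M$ of degree at most $r$ is cut out by forms of degree $r$, so there are only finitely many such subsets over $\F_q$.

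\smallskip\noindent\emph{Lang--Weil} \cite{LW54}. A closed set of dimension $w$ and bounded degree has $O(q^{ew})$ points over $\F_{q^e}$. A variety of dimension $w$ has at least $q^{ew}/2$ such points for all large $e$ divisible by some fixed integer.

\smallskip
A \emph{cone} is a constructible subset $\Sigma\subseteq B\times\A^s$, with $s\geq1$, that is stable under scaling of $\A^s$. For $g\in H^0(B,N)^s$, the set
\[
\Sigma(g)=\{P\in B: (P,g(P))\in\Sigma\}
\]
does not depend on how $N$ is trivialized, and it is closed if $\Sigma$ is. Let $\sigma_P$ be the proportion of $y\in\F_P^s$ with $(P,y)\in\Sigma$. If $\dim\Sigma<s$, then
\begin{equation}\label{E:LW}
\sum_{\deg P=e}\sigma_P\leq q^{-es}\,\#\Sigma(\F_{q^e})=O(q^{-e}).
\end{equation}

\section{Main theorems}\label{S:main}

Our first statement extends \cite[Theorem~3.1]{EW15}. It allows $X$ to be singular and permits conditions on finitely many fibers. Let $Z\subset B$ be a finite subscheme, let $U\subseteq X\setminus\pi^{-1}(Z)$ be a smooth open set, and let $T\subseteq H^0(\pi^{-1}(Z),A)$. Choose any trivialization of each $N|_Z$. For a random $f\in H^0(X,A+\pi^*N)$, put
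\[
\lambda_T=\lim_{N\to\infty}\Prob\bigl(f|_{\pi^{-1}(Z)}\in T\bigr),\qquad
\lambda_P=\lim_{N\to\infty}\Prob\bigl(U\cap\pi^{-1}(P)\cap\Sing f=\emptyset\bigr).
\]

\begin{theorem}[Semiample Bertini with Taylor conditions]\label{T:taylor}
For every line bundle $A$, these limits exist, and
\[
\lim_{N\to\infty}\Prob\bigl(U\cap\Sing f=\emptyset\text{ and }f|_{\pi^{-1}(Z)}\in T\bigr)=\lambda_T\prod_{P\in B}\lambda_P.
\]
If $A$ is very ample, then $\sum_P(1-\lambda_P)<\infty$.
\end{theorem}

Now let $X$ be smooth, and let $(L_i)$ be a sequence of nef line bundles on $X$. Call a closed subscheme $Y$ \emph{bounded} if $L_i\cdot C$ is bounded for each curve $C\subseteq Y$. Call the sequence \emph{stable} if
\begin{itemize}
\item $L_i\cdot C\to\infty$ for each curve $C$ that is not bounded, and
\item the isomorphism class of $L_i|_Y$ is eventually constant for each bounded $Y$.
\end{itemize}
Two points are \emph{equivalent} if they lie on a connected bounded subscheme. This is an equivalence relation, as finite unions of bounded subschemes are bounded.

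Every sequence has a stable subsequence. Indeed, $X$ has only countably many closed subschemes. By a diagonal argument we may assume that each $L_i\cdot C$ is eventually constant or tends to infinity. For bounded $Y$, the class of $L_i|_Y$ in $N^1(Y)$ is then eventually constant, so $L_i|_Y$ takes finitely many values. A second diagonal argument finishes the job.

\begin{theorem}[Bertini for sequences]\label{T:sequence}
Let $X$ be smooth. There is an $n_0$ such that, for every stable sequence with $L_i\geq n_0H$ and for random $f_i\in H^0(X,L_i)$, all the limits below exist, and
\[
\lim_{i\to\infty}\Prob(\Sing f_i=\emptyset)=\prod_\xi\ \lim_{i\to\infty}\Prob(\xi\cap\Sing f_i=\emptyset)>0.
\]
Here $\xi$ runs over the equivalence classes. A class consisting of a single point $Q$ contributes the factor $1-q^{-(m+1)\deg Q}$.
\end{theorem}

The next two lemmas govern finitely many points at a time. They are proved in \S\ref{S:low}. The first is \cite[Lemma~5.2]{EW15}, with Fujita vanishing in place of Serre vanishing.

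\begin{lemma}\label{L:low}
The limits $\lambda_T$ and $\lambda_P$ exist. Fix $r$. For sufficiently positive $N$, the probability that $f|_{\pi^{-1}(Z)}\in T$ and that $U\cap\Sing f$ has no point over a point of degree at most $r$ equals $\lambda_T\prod_{\deg P\leq r}\lambda_P$. If $\lambda_P=0$, then for every $N$, every section is singular at some point of $U\cap\pi^{-1}(P)$.
\end{lemma}

\begin{lemma}\label{L:extend}
There is an $n_0$ with the following property. For each finite subscheme $Z\subset X$, there are a constant $c$ and a finite set $\cY$ of closed subschemes containing $Z$, such that for every $L\geq n_0H$ some $Y\in\cY$ satisfies:
\begin{enumerate}
\item $L\leq cH$ on $Y$;
\item $H^0(X,L)$ and $H^0(Y,L)$ have the same image in $H^0(Z,L)$.
\end{enumerate}
\end{lemma}

The third lemma, proved in \S\ref{S:lemmas}, removes the derivatives from the problem.

\begin{lemma}\label{L:frob}
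There is a finite set $\cR\subset\Pic B$ meeting every coset of $q\Pic B$, and for each $R\in\cR$ there is a cone $\Sigma\subseteq B\times\A^s$, with the following properties.
\begin{enumerate}
\item For sufficiently positive $G$, there is a linear surjection
\[
H^0(B,G)^s\longrightarrow H^0\bigl(X,A+\pi^*(R+qG)\bigr),\qquad g\longmapsto f,
\]
such that $\pi(U\cap\Sing f)=\Sigma(g)$.
\item We have $\sigma_P=1-\lambda_P$ for every $P$.
\item If $U=X$, then $\Sigma$ is closed. If $A$ is very ample, then $\dim\Sigma<s$.
\end{enumerate}
\end{lemma}

The main estimate is the following, proved in \S\ref{S:lmh}.

\begin{theorem}[Uniform geometric sieve]\label{T:sieve}
Let $\Sigma\subseteq B\times\A^s$ be a closed cone with $\dim\Sigma<s$. There is an $n_0$ such that, for all $N\geq n_0H$, all $r>0$, and a random $g\in H^0(B,N)^s$,
\[
\Prob\bigl(\deg_N\Sigma(g)>r\bigr)=O\bigl(r^{-1/(b+1)}\bigr).
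\]
\end{theorem}

\begin{corollary}\label{C:tight}
Let $X$ be smooth. There is an $n_0$ such that, for all $L\geq n_0H$, all $r>0$, and a random $f\in H^0(X,L)$,
\[
\Prob(\deg_L\Sing f>r)=O\bigl(r^{-1/(m+1)}\bigr).
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{L:frob} with $B=U=X$, $\pi=\mathrm{id}$ and $A=H$, and write $L=H+R+qG$. If $L$ is sufficiently positive, then so is $G$, and $L\leq(q+1)G$. Hence $\deg_L\Sing f\leq(q+1)^m\deg_G\Sigma(g)$, and Theorem~\ref{T:sieve} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:taylor}]
By Lemma~\ref{L:low}, the upper limit of the probability is at most $\lambda_T\prod_P\lambda_P$. If $\sum_P(1-\lambda_P)$ diverges, this product is zero and the formula holds.

Suppose that the sum converges. Write $N=R+qG$ as in Lemma~\ref{L:frob}. Since $\cR$ is finite, we may fix $R$ and let $G\to\infty$. By Proposition~\ref{P:converge}, the cone $\Sigma$ is contained in $\Sigma'\cup(S\times\A^s)$, where $S$ is a finite set of points and $\Sigma'$ is a closed cone of dimension less than $s$.

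Let $r$ exceed the degrees of the points of $S$, and let $G\geq(r+1)H$. Suppose that $f$ is singular at a point of $U$ lying over a point $P$ of degree greater than $r$. Then $P\in\Sigma'(g)$. Either $P$ is a component of $\Sigma'(g)$, or it lies on a component of positive dimension, whose $G$-degree is at least $r+1$. In both cases $\deg_G\Sigma'(g)>r$. By Theorem~\ref{T:sieve} and Lemma~\ref{L:low}, the lower limit of the probability is therefore at least
\[
\lambda_T\prod_{\deg P\leq r}\lambda_P-O\bigl(r^{-1/(b+1)}\bigr).
\]
Letting $r\to\infty$ proves the formula. The last assertion follows from \eqref{E:LW} and parts (2) and (3) of Lemma~\ref{L:frob}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:semiample}]
Take $U=X$ and $Z=\emptyset$ in Theorem~\ref{T:taylor}. This gives the formula and the claim about very ample $A$. Suppose that the product is zero. If some factor is zero, there are no smooth members by Lemma~\ref{L:low}. Otherwise $\sum_P(1-\lambda_P)$ diverges, so by \eqref{E:LW} each of the closed cones in Lemma~\ref{L:frob} has $\dim\Sigma\geq s$. Proposition~\ref{P:meets} then shows that every section is singular once $N$ is sufficiently positive.
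\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sequence}]
Choose $n_0\geq\nu$ large enough for Lemma~\ref{L:extend} and Corollary~\ref{C:tight}. By Theorem~\ref{T:semiample} with $\pi=\mathrm{id}$ and $A=0$, we may also assume that the probability of smoothness is at least $\frac12\zeta_X(m+1)^{-1}$ for every $L\geq n_0H$. This gives the positivity. For a set $\Xi$ of points, write $p_i(\Xi)=\Prob(\Xi\cap\Sing f_i=\emptyset)$.

\smallskip\noindent\emph{Step 1: reduction to finitely many points.}
There are finitely many closed sets $W\subseteq X$ with $\deg_HW\leq r$. Choose finite sets of points $S_1\subseteq S_2\subseteq\cdots$ such that $S_r$ meets every irreducible component of each such $W$. Every point of $X$ lies in some $S_r$.

A curve $C\subseteq W$ is cut out by forms of degree $\delta=H\cdot C$. Since $L_i-H$ is globally generated, it is also cut out by forms of degree $\delta$ in the embedding given by $L_i$. Thus $L_i\cdot C\leq\delta^m\deg_{L_i}W$ by B\'ezout's inequality. It follows that $\deg_{L_i}W\to\infty$ unless $W$ is bounded.

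Fix $r$ and let $i$ be large. If $\deg_{L_i}\Sing f_i\leq r$, then $\Sing f_i$ is one of the sets $W$, and it is bounded. Each of its points is then equivalent to a point of $S_r\cap\Sing f_i$. By Corollary~\ref{C:tight}, every union $\Xi$ of equivalence classes therefore satisfies
\begin{equation}\label{E:approx}
0\leq p_i(S_r\cap\Xi)-p_i(\Xi)\leq O\bigl(r^{-1/(m+1)}\bigr).
\end{equation}

\smallskip\noindent\emph{Step 2: independence.}
Apply Lemma~\ref{L:extend} to $Z=\bigcup_{Q\in S_r}Q^{(2)}$, and let $Y_i\in\cY$ be the subscheme it provides for $L_i$. By stability, an unbounded member of $\cY$ satisfies condition (1) for only finitely many $i$. So $Y_i$ is bounded for large $i$. Let $Y$ be the scheme-theoretic union of the bounded members of $\cY$. For large $i$ we have $Z\subseteq Y_i\subseteq Y$, so $H^0(X,L_i)$ and $H^0(Y,L_i)$ have the same image in $H^0(Z,L_i)$.

Thus $f_i|_Z$ is distributed as the restriction of a random section of $L_i|_Y$. This line bundle is eventually independent of $i$. Moreover, a random section has independent restrictions to the connected components of $Y$, and each component lies within one class. Hence $p_i(S_r\cap\xi)$ is eventually equal to a constant $\mu_\xi(r)$, and for large $i$,
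\[
p_i(S_r\cap\Xi)=\prod_{\xi\subseteq\Xi}\mu_\xi(r).
\]
If $\xi=\{Q\}$ and $Q\in S_r$, the component of $Y$ through $Q$ is finite. Then $f_i|_{Q^{(2)}}$ is uniformly distributed, and $\mu_\xi(r)=1-q^{-(m+1)\deg Q}$.

\smallskip\noindent\emph{Step 3: passage to the limit.}
Each $\mu_\xi(r)$ is nonincreasing in $r$. By \eqref{E:approx} and monotone convergence, $\lim_ip_i(\Xi)$ exists and equals
\[
\lim_{r\to\infty}\prod_{\xi\subseteq\Xi}\mu_\xi(r)=\prod_{\xi\subseteq\Xi}\lim_{r\to\infty}\mu_\xi(r).
\]
Taking $\Xi$ to be a single class identifies the factors, and taking all classes gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nef}]
Let $E$ be nef and let $L_i=A+d_iE$ with $d_i\to\infty$. A subscheme $Y$ is bounded exactly when $E|_Y$ is numerically trivial, and then $E|_Y$ has finite order. So the congruence condition makes the sequence stable, and (1) follows from Theorem~\ref{T:sequence}. If $E$ is globally generated, or positive on all curves, then $E|_Y$ is trivial and no congruence condition is needed. Part (2) follows from Proposition~\ref{P:necessary}.
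\end{proof}

\section{Applications}\label{S:applications}

\begin{example}[Bidegree $(1,d)$]
Let $X=\P^a\times\P^b$, let $\pi$ be the second projection, and let $A=\cO(1,0)$. A section has the form $\sum_{j=0}^ax_jF_j(t)$. It is singular somewhere over $P$ exactly when all the $F_j$ vanish at $P$ and their differentials there are linearly dependent. With $q_P=q^{\deg P}$, the probability that a hypersurface of bidegree $(1,d)$ is smooth therefore tends to
\[
\prod_{P\in\P^b}\Bigl(1-q_P^{-a-1}+q_P^{-a-1}\prod_{j=0}^a\bigl(1-q_P^{\,j-b}\bigr)\Bigr).
\]
For $b\leq a$ this is $\zeta_{\P^b}(a+1)^{-1}$.
\end{example}

\begin{example}[Unbalanced multidegrees]
Let $X\subseteq\P^{a_1}\times\dots\times\P^{a_k}$ be a smooth projective variety. Take $\pi$ to be the inclusion and $A=0$. A hypersurface section of multidegree $(d_1,\dots,d_k)$ is smooth with probability tending to $\zeta_X(m+1)^{-1}$ as $\min_jd_j\to\infty$, whatever the relative sizes of the $d_j$.
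\end{example}

\begin{example}[$A=0$]\label{X:zero}
Let $X$ be smooth, let $B$ be a smooth curve, and suppose that $\pi_*\cO_X=\cO_B$. The members of $|\pi^*N|$ are sums of fibers. The factor at $P$ is $1-q^{-2\deg P}$ if the fiber over $P$ is smooth, and $1-q^{-\deg P}$ otherwise. If the singular fibers lie over a finite set $S$, the limit is
\[
\zeta_B(2)^{-1}\prod_{P\in S}\bigl(1+q^{-\deg P}\bigr)^{-1}.
\]
For a quasi-elliptic fibration every fiber is singular, and the product is zero although no factor is.
\end{example}

\begin{example}[Along the boundary of a round cone]\label{X:abelian}
Let $X=\mathcal E\times\mathcal E$ for an elliptic curve $\mathcal E$. Let $C_{u,v}$ be the pullback of the origin under $(x,y)\mapsto ux+vy$. This divisor is nef and has self-intersection zero. For a curve $C$, the number $C_{u,v}\cdot C$ is a nonzero positive semidefinite quadratic form in $(u,v)$ with rational coefficients. It therefore tends to infinity when $(u,v)\to\infty$ with $u/v$ approaching an irrational number. Along such a sequence, and for fixed $A\geq n_0H$, the probability of smoothness in $|A+C_{u,v}|$ tends to $\zeta_X(3)^{-1}$ by Theorem~\ref{T:sequence}.
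\end{example}

\section{Lemmas}\label{S:lemmas}

We first record that line bundles can be divided, up to a bounded error.

\begin{lemma}\label{L:round}
There is a $\kappa\geq1$ such that every $\alpha\in N^1(B)\otimes\R$ admits a line bundle $[\alpha]$ with $\alpha\leq[\alpha]\leq\alpha+\kappa H$. Consequently, for integers $c,n\geq1$ and any $L\geq2c(n+\kappa)H$, there is a line bundle $N$ with
\[
N\geq nH,\qquad L-cN\geq nH,\qquad L\leq2cN.
\]
\end{lemma}

\begin{proof}
Choose a basis $N_1,\dots,N_\rho$ of $N^1(B)$ and an integer $a\geq1$ with $-aH\leq N_j\leq aH$ for all $j$. Round down the coordinates of $\alpha+\rho aH$, and take $\kappa=2\rho a$. For the second statement take $N=[L/2c]$.
\end{proof}

The next lemma says that a subscheme imposing few conditions on $N$ is one on which $N$ is small. It rests on the familiar fact that a $0$-regular sheaf has a linear presentation (see \cite[\S1.8]{Laz04}).

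\begin{lemma}\label{L:syzygy}
Let $N\geq\nu H$, let $V'\subset H^0(B,N)$ be a subspace of codimension $k\geq1$, and let $Y$ be its base scheme. Then the ideal sheaf of $Y$ in $B$ is generated by forms of degree $k$, and $N\leq(k-1)H$ on $Y$. In particular, if $Y'$ is integral and $h_N(Y')\leq k$, then $N\leq kH$ on $Y'$.
\end{lemma}

\begin{proof}
Put $V=H^0(B,N)$, view $N$ as a sheaf on $\P^M$, and let $\cM$ be the kernel of $V\otimes\cO_{\P^M}\to N$. We have $H^1(\cM)=0$ by the choice of $V$. For $i\geq2$, the group $H^i(\cM(1-i))$ lies between $H^{i-1}(N(1-i))=0$ and $V\otimes H^i(\cO_{\P^M}(1-i))=0$. So $\cM$ is $1$-regular, and $\cM(1)$ is globally generated. Restricting to $B$ and dividing by $V'$ gives a presentation
\[
\cO_B(-1)^a\longrightarrow (V/V')\otimes\cO_B\longrightarrow N|_Y\longrightarrow0.
\]
The ideal of $Y$ is the zeroth Fitting ideal of $N|_Y$, so it is generated by the $k\times k$ minors of a matrix of linear forms.

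Let $\cM'$ be the kernel of $(V/V')\otimes\cO_Y\to N|_Y$. It is locally free of rank $k-1$, with determinant $-N|_Y$, and it is a quotient of $\cO_Y(-1)^a$. Hence $\det(\cM'(1))=((k-1)H-N)|_Y$ is globally generated. For the last statement, let $V'$ consist of the sections vanishing on $Y'$.
\end{proof}

We can now confine the points that impose few conditions. The product $\Delta$ in the proof is a Moore determinant, up to a scalar. What matters is that we form it from a line bundle that has been scaled down to suit the subvariety at hand.

\begin{lemma}\label{L:cover}
Put $n_1=4\nu+2\kappa$. For all $N\geq n_1H$ and all integers $k\geq1$, there is a closed set $Y_k\subseteq B$ that contains every point $P$ with $h_N(P)\leq k$ and satisfies
\[
\deg_NY_k=O\bigl(q^{(b+1)k}\bigr).
\]
\end{lemma}

\begin{proof}
Put $N_0=N$, and $N_i=[2^{-i}N+\nu H]$ for $i\geq1$. For every $i\geq0$ we have
\[
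N_i\geq\nu H\qquad\text{and}\qquad N_i\leq2N_{i+1}+\kappa H.
\]
For $i\geq1$ we have $N-N_i\geq\nu H$, so $h_{N_i}(P)\leq h_N(P)$ for every $P$. For large $i$ we have $N_i\leq(\nu+\kappa+1)H$. Put $c=\nu+\kappa+2$.

Let $Y\subseteq B$ be an integral closed subscheme with $h_N(Y)>k$. We claim that for some $i$,
\begin{equation}\label{E:scale}
h_{N_i}(Y)>k\qquad\text{and}\qquad N_i\leq ckH\ \text{ on }Y.
\end{equation}
If $h_{N_i}(Y)>k$ for all $i$, then any large $i$ will do. Otherwise there is an $i$ with $h_{N_i}(Y)>k\geq h_{N_{i+1}}(Y)$. Lemma~\ref{L:syzygy} gives $N_{i+1}\leq kH$ on $Y$, so $N_i\leq(2k+\kappa)H$ on $Y$. This proves the claim.

Choose $v_0,\dots,v_k\in H^0(B,N_i)$ whose restrictions to $Y$ are linearly independent over $\F_q$. Taking one representative for each point of $\P^k(\F_q)$, set
\[
\Delta=\prod_{(a_0:\dots:a_k)\in\P^k(\F_q)}(a_0v_0+\dots+a_kv_k).
\]
This section does not vanish identically on $Y$. If $h_N(P)\leq k$, then $h_{N_i}(P)\leq k$, so one of the factors vanishes at $P$. Thus $Y\cap\{\Delta=0\}$ is a proper closed subset of $Y$ that contains all points $P\in Y$ with $h_N(P)\leq k$. It is empty if $Y$ is a point. Otherwise, by \eqref{E:scale}, its $H$-degree is at most
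\[
q^{k+1}\,N_i\cdot H^{\dim Y-1}\cdot Y\leq ckq^{k+1}\deg_HY.
\]

Start with $Y=B$. Keep $Y$ if $h_N(Y)\leq k$. Otherwise replace it by the irreducible components of $Y\cap\{\Delta=0\}$, and repeat. Each replacement lowers the dimension, so the subvarieties that we keep have total $H$-degree $O((kq^k)^b)$. Let $Y_k$ be their union. On each of them $N\leq kH$, by Lemma~\ref{L:syzygy}. Hence $\deg_NY_k=O(k^{2b}q^{bk})$.
\end{proof}

The linear Kneser theorem \cite{HLX02} states the following. Let $K/\F_q$ be a finite extension, let $S,T\subseteq K$ be nonzero $\F_q$-subspaces, and let $ST$ be the span of their products. Then the subfield $K_0=\{x\in K:xST\subseteq ST\}$ satisfies
\[
\dim ST\geq\dim S+\dim T-\dim K_0.
\]
We need a consequence that is a linear form of a theorem of Olson (compare \cite{EL09}).

\begin{lemma}\label{L:kneser}
If $N$ is very ample and $c\geq1$ is an integer, then every point $P$ satisfies
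\[
h_{cN}(P)\geq\min\bigl(\deg P,\ \tfrac c2\,h_N(P)\bigr).
\]
\end{lemma}

\begin{proof}
Trivialize $N$ at $P$ by a global section, and let $W\subseteq K=\F_P$ be the image of $H^0(B,N)$. Then $W$ contains $1$ and generates the field $K$, and $h_{cN}(P)\geq\dim W^c$. Suppose that $W^{j+1}\neq K$, and let $K_0$ be its stabilizer. Then $K_0\neq K$, so $W\not\subseteq K_0$ and $\dim K_0W\geq2\dim K_0$. Kneser's theorem for $S=W^j$ and $T=K_0W$ gives
\[
\dim W^{j+1}\geq\dim W^j+\dim K_0W-\dim K_0\geq\dim W^j+\tfrac12\dim W.
\]
The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:frob}]
Let $F\colon B\to B$ be the $q$-th power Frobenius. It is finite, and $F_*(\mathcal G)\otimes G=F_*(\mathcal G\otimes qG)$ for every coherent sheaf $\mathcal G$ and line bundle $G$. The group $\Pic B/q\Pic B$ is finite. By adding multiples of $qH$, we can choose a representative $R$ of each coset so that $F_*(\cF\otimes R)$ is globally generated. Fix generators
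\[
\tau_1,\dots,\tau_s\in H^0(B,F_*(\cF\otimes R))=H^0(X,A+\pi^*R),\qquad s\geq1.
\]
Apply Fujita vanishing to the kernel of $\cO_B^s\to F_*(\cF\otimes R)$. For sufficiently positive $G$, it shows that
\[
g\longmapsto f=\sum_{a=1}^s\tau_a\,(\pi^*g_a)^q
\]
maps $H^0(B,G)^s$ onto $H^0(X,A+\pi^*(R+qG))$. This map is $\F_q$-linear.

Let $x$ be a geometric point of $U$, and write $j_x$ for reduction modulo $\fm_x^2$. Trivialize $G$ near $\pi(x)$. A $q$-th power is constant modulo $\fm_x^2$, so
\begin{equation}\label{E:jet}
j_x(f)=\sum_ag_a(\pi(x))^q\,j_x(\tau_a).
\end{equation}
Let $\widetilde\Sigma\subseteq U\times\A^s$ be the closed set of pairs $(x,y)$ with $\sum_ay_a^q\,j_x(\tau_a)=0$. Let $\Sigma$ be its image in $B\times\A^s$. By Chevalley's theorem $\Sigma$ is a cone, and \eqref{E:jet} gives (1). For fixed $P$ and sufficiently positive $G$, the value $g(P)$ is uniformly distributed in $\F_P^s$. This gives (2).

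If $U=X$, then $\Sigma$ is closed because $X$ is proper. Suppose that $A$ is very ample. Then the images under $j_x$ of the local sections of $\cF\otimes R$ near $\pi(x)$ span the full space of first-order jets, which has dimension $m+1$ over $\Fbar$. Every such local section has the form $\sum_a\tau_a\phi_a^q$, so the $j_x(\tau_a)$ already span. The fibers of $\widetilde\Sigma\to U$ therefore have dimension $s-m-1$, and $\dim\Sigma\leq s-1$.
\end{proof}

\section{Low, medium, and high degree points}\label{S:lmh}

\subsection{Low degree points}\label{S:low}

\begin{proof}[Proof of Lemma~\ref{L:low}]
Let $W\subset B$ be a finite subscheme, and trivialize $N|_W$. Restriction to $\pi^{-1}(W)$ factors as
\[
H^0(X,A+\pi^*N)=H^0(B,\cF\otimes N)\longrightarrow H^0(W,\cF|_W)\longrightarrow H^0(\pi^{-1}(W),A).
\]
For sufficiently positive $N$, the first map is surjective by Fujita vanishing. The second does not depend on $N$, and it is a direct sum over the connected components of $W$. Singularity at a point over $P$ depends only on the restriction to $\pi^{-1}(P^{(2)})$. So $\lambda_P$ is the proportion of elements of $\cF/\fm_P^2\cF$ that are nonsingular along $U\cap\pi^{-1}(P)$, and $\lambda_T$ is the proportion of elements of $H^0(Z,\cF|_Z)$ that map into $T$. This proves the first and last assertions. For the second, let $W$ be the union of $Z$ and the $P^{(2)}$ with $P\notin Z$ and $\deg P\leq r$.
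\end{proof}

The next proof compares two Koszul complexes, in the manner of the Skoda complexes of \cite[\S9.6]{Laz04}.

\begin{proof}[Proof of Lemma~\ref{L:extend}]
We begin with a local fact. For each ideal sheaf $\fb\subseteq\cO_X$ there is an integer $t=t(\fb)\geq m+2$ such that, for every $x\in X$ and all generators $v_1,\dots,v_l$ of $\fb_x$, the Koszul differential gives an exact sequence
\begin{equation}\label{E:rees}
\textstyle\bigwedge^{m+1}\F_q^l\otimes\fb_x^{t-m-1}\longrightarrow\cdots\longrightarrow\F_q^l\otimes\fb_x^{t-1}\longrightarrow\fb_x^t\longrightarrow0.
\end{equation}
Indeed, this is part of the degree $t$ strand of the Koszul complex of the Rees algebra $\bigoplus_j\fb_x^j$, with the $v_i$ in degree one. The homology $H_j$ of that complex is finitely generated and killed by the $v_i$. So the supremum $\rho$ of the numbers $t-j$ with $(H_j)_t\neq0$ is finite. Adjoining a redundant generator replaces $(H_j)_t$ by $(H_j)_t\oplus(H_{j-1})_{t-1}$, so $\rho$ does not depend on the generators. Choosing generators on a finite affine cover of $X$ bounds $\rho$ independently of $x$. Any $t>\rho+m+1$ then works.

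Put $n_0=2m(\nu+\kappa)$. We may assume that $Z$ is nonempty, of degree $k$. Given $L\geq n_0H$, Lemma~\ref{L:round} provides $N\geq\nu H$ with $L-mN\geq\nu H$ and $L\leq2mN$. Let $V'\subset H^0(X,N)$ be the space of sections vanishing on $Z$, and let $\fb$ be its base ideal. The codimension of $V'$ lies between $1$ and $k$. By Lemma~\ref{L:syzygy}, $\fb$ is generated by forms of degree at most $k$, so it belongs to a finite set that does not depend on $L$. Let $Y$ be the subscheme defined by $\fb^t$, where $t=t(\fb)$. Then $Y$ also belongs to a finite set, $Z\subseteq Y$, and $L\leq2mkH$ on $Y$. This proves (1).

For (2), it suffices to show that the map
\begin{equation}\label{E:zero}
H^1(X,\fb^t\otimes L)\longrightarrow H^1(X,\fb\otimes L)
\end{equation}
is zero. For then the restriction to $V(\fb)\supseteq Z$ of any section of $L|_Y$ extends to $X$.

Put $\cK_j=\bigwedge^jV'\otimes(L-jN)$ and $\cK_j'=\fb^{t-j}\cK_j$. Consider the Koszul complex
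\[
\cK=[\cK_{m+1}\to\cdots\to\cK_1],
\]
with $\cK_1$ in degree $0$, and its subcomplex $\cK'=[\cK'_{m+1}\to\cdots\to\cK_1']$. The augmentations $\cK'\to\fb^t\otimes L$ and $\cK\to\fb\otimes L$ are compatible with the inclusions. By \eqref{E:rees}, $\cK'$ resolves $\fb^t\otimes L$, apart from a kernel in degree $-m$. That kernel has no $H^{m+2}$, so the map
\[
\mathbb H^1(X,\cK')\longrightarrow H^1(X,\fb^t\otimes L)
\]
is surjective. Its composite with \eqref{E:zero} factors through $\mathbb H^1(X,\cK)$. This group is built from subquotients of the $H^j(X,\cK_j)$ with $1\leq j\leq m+1$. These vanish for $j\leq m$ because $L-jN\geq\nu H$, and for $j=m+1$ because $\dim X=m$. Hence \eqref{E:zero} is zero.
\end{proof}

\subsection{Medium degree points}

For the rest of this section, $\Sigma\subseteq B\times\A^s$ is a closed cone with $\dim\Sigma<s$, and $g\in H^0(B,N)^s$ is random. The role of the medium degree points is played by those that impose independent conditions on $N$.

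\begin{lemma}\label{L:medium}
The probability that $\Sigma(g)$ contains a point $P$ with $h_N(P)=\deg P>k_0$ is $O(q^{-k_0})$.
\end{lemma}

\begin{proof}
For such a point, $g(P)$ is uniformly distributed in $\F_P^s$, so $P\in\Sigma(g)$ with probability $\sigma_P$. Now sum \eqref{E:LW} over $e>k_0$.
\end{proof}

\subsection{High degree points}

We reveal the sections $g_a$ one at a time, as in \cite[Lemma~2.6]{Poo04}, but we work on an arbitrary closed subset of $B$ and keep track of its degree.

\begin{lemma}\label{L:high}
Let $N\geq\nu H$, let $Y\subseteq B$ be closed, and let $\ell\geq1$.
\begin{enumerate}
\item For every $g$ we have $\deg_N(Y\cap\Sigma(g))=O(\deg_NY)$.
\item The probability that $Y\cap\Sigma(g)$ contains a point $P$ with $h_N(P)\geq\ell$ is $O(q^{-\ell}\deg_NY)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work with geometric points and components, while $g$ remains defined over $\F_q$. Over $\Fbar$ there are $b+1$ sections of $N$ with no common zero. So it is enough to prove both bounds on the open set $B_u=\{u\neq0\}$, for one such section $u$. Embed $B_u$ in affine space by the functions $v/u$, where $v$ runs over a basis of $H^0(B,N)$.

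Fix bihomogeneous equations $\phi(t,y)$ for $\Sigma$, where $t_0,\dots,t_M$ are the coordinates of $\P^M$, and let $c\geq1$ bound their total degrees. Since $N-H$ is globally generated, $\Sigma$ is cut out in $B_u\times\A^s$ by the functions
\[
\phi(t_0w/u,\dots,t_Mw/u,y),\qquad w\in H^0(B,N-H).
\]
These are polynomials of degree at most $c$ in our affine coordinates. Put
\[
W_0=\Sigma\cap\bigl((Y\cap B_u)\times\A^s\bigr),\qquad W_a=W_{a-1}\cap\{y_a=g_a/u\}\quad(1\leq a\leq s).
\]
Each $W_a$ is a hyperplane section of $W_{a-1}$, so B\'ezout's inequality gives $\deg W_a\leq c^{b+s}\deg_NY$ for all $a$. The set $W_s$ is the graph of a linear map over $Y\cap B_u\cap\Sigma(g)$. This proves (1).

Call a geometric point of $B_u\times\A^s$ \emph{relevant} if it lies over a point $P$ with $h_N(P)\geq\ell$. Condition on $g_1,\dots,g_{a-1}$, and consider a component of $W_{a-1}$ that contains a relevant point $(x,y)$. If this component lies in the hyperplane $y_a=g_a/u$, then $(g_a/u)(x)=y_a$. The map $g_a\mapsto(g_a/u)(x)$ is $\F_q$-linear of rank at least $\ell$, so this has probability at most $q^{-\ell}$.

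Therefore, outside an event of probability at most $sc^{b+s}q^{-\ell}\deg_NY$, no such component lies in the next hyperplane, for any $a$. Since $\dim W_0\leq s-1$, induction then shows that each component of $W_a$ containing a relevant point has dimension at most $s-1-a$. In particular $W_s$ has no relevant point, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sieve}]
Put $c=2b+4$ and $n_0=2c(n_1+\kappa)$. For $N\geq n_0H$, Lemma~\ref{L:round} provides $N'$ with
\[
N'\geq n_1H,\qquad N-cN'\geq n_1H,\qquad N\leq2cN'.
\]
Let $Y_k$ be the closed sets given by Lemma~\ref{L:cover} for $N'$. Since $N\leq2cN'$, we have $\deg_NY_k=O(q^{(b+1)k})$.

Fix an integer $k_0\geq1$, and consider a point $P$ with $k=h_{N'}(P)>k_0$. If $h_N(P)=\deg P$, then $\deg P\geq k>k_0$. By Lemma~\ref{L:medium}, the probability that $\Sigma(g)$ contains a point of this kind is $O(q^{-k_0})$. If instead $h_N(P)<\deg P$, then Lemma~\ref{L:kneser} gives
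\[
h_N(P)\geq h_{cN'}(P)\geq(b+2)k.
\]
As $P\in Y_k$, Lemma~\ref{L:high}(2) bounds the probability that $\Sigma(g)$ contains a point of this second kind by
\[
\sum_{k>k_0}O\bigl(q^{-(b+2)k}\,q^{(b+1)k}\bigr)=O(q^{-k_0}).
\]

So, with probability $1-O(q^{-k_0})$, every point of $\Sigma(g)$ has $h_{N'}(P)\leq k_0$. In that case $\Sigma(g)\subseteq Y_{k_0}$, and Lemma~\ref{L:high}(1) gives $\deg_N\Sigma(g)\leq c'q^{(b+1)k_0}$ for a constant $c'$ independent of $N$ and $k_0$. Take $k_0$ maximal with $c'q^{(b+1)k_0}\leq r$. If there is no such $k_0\geq1$, then $r$ is bounded and the claim is trivial.
\end{proof}

\section{Convergence of the product}\label{S:convergence}

Convergence is decided by the dimension of the cone. The two propositions below were used in \S\ref{S:main}, and their proofs do not depend on the sieve.

\begin{proposition}\label{P:converge}
Let $\Sigma\subseteq B\times\A^s$ be a cone. Then $\sum_P\sigma_P<\infty$ if and only if $\Sigma\subseteq\Sigma'\cup(S\times\A^s)$ for some finite set of points $S$ and some closed cone $\Sigma'$ with $\dim\Sigma'<s$.
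\end{proposition}

\begin{proof}
If such $S$ and $\Sigma'$ exist, the sum converges by \eqref{E:LW}. Suppose that they do not. The irreducible components of the closure of $\Sigma$ are cones, so one of them, $\Sigma_1$, has dimension $w\geq s$ and dominates a subvariety $B_1\subseteq B$ of dimension $\beta\geq1$. Choose a dense open $\Omega\subseteq\Sigma_1$ that is contained in $\Sigma$ and lies over the part of $B_1$ where the fibers of $\Sigma_1$ have dimension $w-\beta$. These fibers have bounded degree in $\A^s$.

By Lang--Weil, $\#\Omega(\F_{q^e})\geq q^{ew}/2$ for all large multiples $e$ of some integer $e_0$. The number of these points whose image in $B_1$ is defined over a proper subfield of $\F_{q^e}$ is
\[
O\bigl(q^{e\beta/2}\,q^{e(w-\beta)}\bigr)=O\bigl(q^{ew-e/2}\bigr).
\]
The remaining points lie over points $P$ of degree $e$, and there are at most $eq^{es}\sigma_P$ over each $P$. Hence, for large multiples $e$ of $e_0$,
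\[
\sum_{\deg P=e}\sigma_P\geq\frac{q^{e(w-s)}}{3e}\geq\frac1{3e},
\]
and the sum diverges.
\end{proof}

\begin{proposition}\label{P:meets}
Let $\Sigma\subseteq B\times\A^s$ be a closed cone with $\dim\Sigma\geq s$, and let $G$ be very ample. Then $\Sigma(g)\neq\emptyset$ for every $g\in H^0(B,G)^s$.
\end{proposition}

\begin{proof}
Work over $\Fbar$. Let $\widehat B$ be the affine cone over $B$ in the embedding given by $G$, so that the $g_a$ are linear forms on $\widehat B$. Let $\widehat\Sigma\subseteq\widehat B\times\A^s$ be the closure of the set of $(x,y)$ with $x\neq0$ and $([x],y)\in\Sigma$. It is stable under scaling all coordinates, and it has dimension at least $s+1$. So the $s$ linear equations $y_a=g_a(x)$ have a nonzero solution in $\widehat\Sigma$. This solution has $x\neq0$, since $x=0$ would force $y=0$. As $\Sigma$ is closed, $([x],g(x))\in\Sigma$.
\end{proof}

\section{Further applications}\label{S:further}

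In this section $X$ is smooth, with a very ample divisor $H$.

\subsection{Nefness is necessary}

\begin{proposition}\label{P:necessary}
Choose $c\geq0$ such that $T_X\otimes cH$ is globally generated. If $|L|$ has a smooth member, then $L+cH$ is nef.
\end{proposition}

\begin{proof}
Let $f\in H^0(X,L)$ have $\Sing f=\emptyset$, and let $C$ be a curve. If $f|_C\neq0$, then $L\cdot C\geq0$. Otherwise $df$ is a well-defined, nowhere vanishing section of $(\Omega_X\otimes L)|_C$. Pairing it with a suitable section of $T_X\otimes cH$ gives a nonzero section of $(L+cH)|_C$. In both cases $(L+cH)\cdot C\geq0$.
\end{proof}

\subsection{Polyhedral nef cones}\label{S:polyhedral}

When all nef divisors come from finitely many morphisms, as on a toric variety or any Mori dream space, no positivity hypothesis is needed.

\begin{corollary}
Suppose that the nef cone of $X$ is generated by finitely many semiample divisors. Then every sequence $(L_i)$ in $\Pic X$ has a subsequence of one of the following kinds:
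\begin{enumerate}
\item no $|L_i|$ has a smooth member;
\item $L_i$ is constant;
\item $L_i=A+\pi^*N_i$ for a fixed divisor $A$ and a fixed morphism $\pi\colon X\to B$, with $N_i\to\infty$.
\end{enumerate}
In the last case, the probability of smoothness tends to the product in Theorem~\ref{T:semiample}.
\end{corollary}

\begin{proof}
Take globally generated generators $E_1,\dots,E_k$ of the nef cone. Unless (1) occurs, Proposition~\ref{P:necessary} lets us assume that every $L_i+cH$ is nef. Rounding down coefficients, we can write $L_i=A_i+\sum_jd_{ij}E_j$ with integers $d_{ij}\geq0$ and with $A_i$ bounded in $N^1(X)$. Then the $A_i$ lie in a finite set. Pass to a subsequence along which $A_i$ is constant and each $d_{ij}$ is constant or tends to infinity. Absorb the constant terms into $A$. If any $E_j$ remain, let $\pi$ be the product of the maps to projective space that they define.
\end{proof}

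\subsection{A very ample sequence for which the formula fails}\label{S:anti}

Keep the notation of Example~\ref{X:abelian}. Let $L=n(C_{1,0}+C_{0,1})$, where $n\geq3$ is large enough that $|L|$ has a smooth member. Let $\phi(x,y)=(2x+y,\,x+y)$, which is an automorphism of $X$, and put $L_i=(\phi^{i!})^*L$. Each $L_i$ is very ample, and is $n$ times an ample divisor. The probability of smoothness in $|L_i|$ is a positive constant.

The rows of the matrix of $\phi^j$ tend to infinity in an irrational direction, so $L_i\cdot C\to\infty$ for every curve $C$. Thus the sequence is stable, and its classes are single points. Since $\phi$ permutes each finite set $X(\F_{q^e})$, the map $\phi^{i!}$ fixes any given point $Q$ for large $i$. The local factor at $Q$ is therefore the probability that a member of $|L|$ is smooth at $Q$. For each of the infinitely many points $Q$ on $C_{1,0}$, this is at most $1-q^{-h^0(L)}$, because the member $n(C_{1,0}+C_{0,1})$ is singular there. So the product of the local factors is zero, while the probability of smoothness is not. Hence the hypothesis $L_i\geq n_0H$ in Theorem~\ref{T:sequence} cannot be replaced by asking that each $L_i$ be a large multiple of some ample divisor.

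\end{document}
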